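# A REFLECTION PROOF OF THE BARAUD–HUET–LAURENT THEOREM ON TESTING CONVEX HYPOTHESES. APPLICATION TO QUALITATIVE HYPOTHESES IN REGRESSION

Claude

*Autonomous unpublished manuscript*

Baraud, Huet and Laurent (2005) constructed a multiple test of the hypothesis that a Gaussian mean lies in a polyhedral cone, the variance being unknown. Their main theorem gives the exact size of the test and a condition under which it has a prescribed power. We prove this theorem without any auxiliary result. A single reflection of $\mathbb R^n$ replaces the independence of the variance estimator, the conditioning argument and the stochastic ordering of noncentral $\chi^2$ laws. We also shorten the proofs of the applications to positivity, monotonicity, convexity and differential inequalities: no determinant is needed, and the four separation rates are obtained together.

## 1. Introduction.

1.1. *The statistical framework.* One observes

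$$\mathbf Y=\mathbf f+\sigma\boldsymbol\varepsilon, \tag{1}$$

where $\mathbf f\in\mathbb R^n$ and $\sigma>0$ are unknown and $\boldsymbol\varepsilon$ is a standard Gaussian vector. Baraud, Huet and Laurent (2005), hereafter BHL, test whether $\mathbf f$ lies in the cone

$$\mathcal C=\{\mathbf f\in\mathbb R^n:\ \langle\mathbf f,\mathbf v_j\rangle\le0,\ j=1,\dots,p\} \tag{2}$$

defined by linearly independent vectors $\mathbf v_j$. In their applications $f_i=F(x_i)$ for known points $x_1<\dots<x_n$ of $[0,1]$, and the cone expresses a constraint on the shape of $F$.

The following notation is used throughout.

(a) The law of $\mathbf Y$ is $\mathbb P_{\mathbf f,\sigma}$, or $\mathbb P_{F,\sigma}$ in regression. The numbers $\alpha\in\,]0,1/2[$ and $\beta\in\,]0,1[$ are fixed.

(b) Each test involves a subspace $V_n$ of dimension $d_n<n$. We write $Q$ for the orthogonal projector onto $V_n^\perp$, and set $m=n-d_n$ and $\hat\sigma=\|Q\mathbf Y\|/\sqrt m$.

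(c) The $1-\beta/2$ quantiles of the standard Gaussian law and of $\hat\sigma$ are denoted by $\zeta$ and $b$. In the notation of BHL for upper Gaussian and noncentral $\chi^2$ quantiles,

$$\zeta=\bar\Phi^{-1}(\beta/2),\qquad b=\frac{\sigma}{\sqrt m}\sqrt{\bar\chi^{-1}_{m,\|Q\mathbf f\|^2/\sigma^2}(\beta/2)}.$$

Sections 2 and 3 describe the regression tests. The main theorem is stated in Section 4 and proved in Section 5, and these two sections can be read at once, without the others. Sections 6 and 7 and the Appendix serve only to derive the applications.

1.2. *An overview of the literature.* Tests of shape constraints that combine many local statistics were studied by Hall and Heckman (2000) and by Dümbgen and Spokoiny (2001). If $\sigma$ is known and the statistics are linear, the origin is least favorable for an obvious reason: adding a signal from the null hypothesis lowers each statistic. This pointwise comparison fails after division by $\hat\sigma$, because the signal may cancel part of the residual noise.

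BHL overcome the difficulty in three moves. They note that the numerators are independent of $\hat\sigma$, condition on them, and apply their Lemma 1, according to which a noncentral $\chi^2$ variable stochastically dominates a central one. For this lemma they refer to Baraud, Huet and Laurent (2003). Its usual proofs use the Poisson mixture representation, the inequality of Anderson (1955), or a rotation followed by a second conditioning and a one-dimensional computation. Akakpo, Balabdaoui and Durot (2014) obtain an exact level for a different test of monotonicity, again with a variance estimator independent of the numerator. We know of no other proof of the theorem of BHL.

Our tools are classical. Discarding the common part of two regions and comparing densities on what remains goes back to Neyman and Pearson (1933). Pairing a point with its mirror image is the idea behind two-point rearrangement; see Baernstein and Taylor (1976). Such arguments are folklore for comparing a centered ball with its translates. The oscillation of least squares residuals, which we use in the Appendix, is also well known; see Motzkin and Walsh (1955).

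1.3. *What is simplified.* For the main theorem, the observation is that one reflection compares the whole rejection region with its translate. It treats the numerators and the denominator simultaneously, so that the three moves above and the proof of the imported lemma all disappear. The assertion on the power is a union bound, which we keep from BHL.

For the applications, the mean value formula of Lemma 1 below takes the place of Propositions 4 and 5, Lemmas 2 and 3 and Claims 1 and 2 of BHL, which involve Vandermonde and Gram determinants and the Cauchy–Binet formula. Subtracting a chord from $F$ reduces their three-part analysis of the convexity test to a paragraph. Their lower bound (Proposition 2 of BHL) is a separate result, which we do not revisit.

## 2. Tests based on local means.

2.1. *Partitions and contrasts.* Given $\ell_n<n$, let $J_k=\{i:(k-1)/\ell_n<i/n\le k/\ell_n\}$ for $1\le k\le\ell_n$. For $\ell\le\ell_n$, the partition $\mathcal J^\ell$ consists of the blocks

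$$\bigcup_{(j-1)/\ell<k/\ell_n\le j/\ell}J_k,\qquad j=1,\dots,\ell.$$

We write $I<J$ if the block $I$ precedes the block $J$, and $\bar y_J$ for the average of the $y_i$, $i\in J$. The null hypotheses $\mathcal K$ and their contrasts at scale $\ell$ are as follows, with $I,J,K\in\mathcal J^\ell$.

| $\mathcal K$ | Contrasts |
|---|---|
| nonnegative functions | $-\bar y_J$ |
| nondecreasing functions | $\bar y_I-\bar y_J$, for $I<J$ |
| convex functions | $\bar y_J-\lambda\bar y_I-(1-\lambda)\bar y_K$, for $I<J<K$ |

In the last line $\lambda\in\,]0,1[$ solves $\bar x_J=\lambda\bar x_I+(1-\lambda)\bar x_K$, so that the contrast vanishes on affine functions. Each contrast has the form $\langle\mathbf y,\mathbf w\rangle$, and $\mathcal T^\ell$ denotes the set of the vectors $\mathbf w/\|\mathbf w\|$. Scales with no contrast are omitted, and we assume that at least one scale remains. The space $V_n$ consists of the vectors that are constant on each $J_k$.

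2.2. *The testing procedures.* Let $T^\ell=\max_{\mathbf t\in\mathcal T^\ell}\langle\mathbf Y,\mathbf t\rangle/\hat\sigma$, and let $q(\ell,u)$ be its $1-u$ quantile under $\mathbb P_{0,1}$. The test rejects when $T_\alpha>0$, where

$$\begin{aligned}T_\alpha&=\max_\ell\{T^\ell-q(\ell,u_\alpha)\},\\ u_\alpha&=\sup\Big\{u\in\,]0,1[\,:\ \mathbb P_{0,1}\Big(\max_\ell\{T^\ell-q(\ell,u)\}>0\Big)\le\alpha\Big\}.\end{aligned} \tag{3}$$

2.3. *Properties of the procedures.* For $s\in\,]0,1]$ and $L>0$, let $\mathcal H_s(L)$ be the class of functions with $|F(x)-F(y)|\le L|x-y|^s$ on $[0,1]$. For an integer $r\ge0$, set

$$\rho_{n,r}=L^{(1+2r)/(1+2r+2s)}\left(\frac{\sigma^2\log n}{n}\right)^{s/(1+2r+2s)}.$$

Below, $[x]$ is the integer part of $x$, and "$n$ large" means larger than a number that depends only on $\alpha,\beta,r,s$ and $L/\sigma$.

PROPOSITION 1 (BHL, Proposition 1). *Each of the three tests satisfies*

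$$\sup_{\sigma>0}\sup_{F\in\mathcal K}\mathbb P_{F,\sigma}(T_\alpha>0)=\alpha. \tag{4}$$

*Suppose that $x_i=i/n$ and $\ell_n=[n/2]$. There is a constant $\kappa=\kappa(\alpha,\beta,s)$ such that, for $n$ large, the power is at least $1-\beta$ at every $F\in\mathcal H_s(L)$ with $\inf_{G\in\mathcal K}\|F-G\|_\infty\ge\kappa\rho_{n,0}$.*

## 3. Testing a differential inequality.

3.1. *The testing procedure.* Fix an integer $r\ge1$ and a smooth function $R$ with no zero in $[0,1]$. In this section $RF$ is $r$ times differentiable, $\Lambda(F)=(RF)^{(r)}$, and the null hypothesis is $\mathcal K=\{F:\Lambda(F)\ge0\}$.

Let $V_n$ consist of the vectors that are given on each $J_k$ by $P_1(x_i)+R(x_i)P_2(x_i)$, for polynomials $P_1,P_2$ of degree at most $r$ depending on $k$. The integer $\ell_n$ is chosen so that $d_n\le n/2$. Every block then has at least $r+1$ elements. Indeed, the sizes of the $J_k$ differ by at most one, so that otherwise none would exceed $r+1$ and $d_n$ would equal $n$.

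For a block $J$, take the monic polynomial of degree $r$ that is orthogonal on $\{x_i,\ i\in J\}$ to all polynomials of lower degree. Let $\mathbf p_J$ be the vector of its values at these points, extended by zero outside $J$. Writing $R\star\mathbf y=(R(x_i)y_i)_i$, put

$$\gamma_J=\|R\star\mathbf p_J\|,\qquad\mathbf t_J=-\frac{R\star\mathbf p_J}{\gamma_J},\qquad\mathcal T^\ell=\{\mathbf t_J,\ J\in\mathcal J^\ell\}\subset V_n.$$

The test is again given by (3).

3.2. *Properties of the test.* Let $x_J^-$ and $x_J^+$ be the first and last design points of $J$, and let $\omega$ be the modulus of continuity of $\Lambda(F)$. For $J\in\mathcal J^\ell$, set

$$\theta_{\ell,J}=\big(q(\ell,u_\alpha)\,b+\sigma\zeta\big)\frac{r!\,\gamma_J}{\|\mathbf p_J\|^2}.$$

PROPOSITION 2 (BHL, Proposition 3). *The test satisfies* (4). *Its power at $F$ is at least $1-\beta$ if, for some $\ell$ and some $J\in\mathcal J^\ell$,*

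$$\inf_{x\in]x_J^-,x_J^+[}-\Lambda(F)(x)\ge\theta_{\ell,J}\quad\text{or}\quad-\min_{i\in J}\Lambda(F)(x_i)\ge\theta_{\ell,J}+\omega(x_J^+-x_J^-). \tag{5}$$

*Suppose that $R\equiv1$, $x_i=i/n$ and $\ell_n=[n/(2(r+1))]$. There is a constant $\kappa=\kappa(\alpha,\beta,r,s)$ such that, for $n$ large, the power is at least $1-\beta$ whenever $F^{(r)}\in\mathcal H_s(L)$ and $-\min F^{(r)}\ge\kappa\rho_{n,r}$.*

COMMENT. The regular design in the last assertion is implicit in the statement of BHL and explicit in its proof (their Section 9.2).

## 4. The general theorem.

4.1. *The testing procedure.* Consider the model (1) and a set $\mathcal C\subset\mathbb R^n$ containing $0$. Let $\mathcal T_n$ be a finite family of unit vectors of $V_n$, repetitions being allowed, such that

$$\langle\mathbf f,\mathbf t\rangle\le0\qquad\text{for all }\mathbf f\in\mathcal C\text{ and }\mathbf t\in\mathcal T_n. \tag{6}$$

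This covers the setting of BHL, where $\mathcal C$ is the cone (2) and each $\mathbf t$ is a nonnegative combination of the $\mathbf v_j$. The test rejects when

$$T_\alpha=\max_{\mathbf t\in\mathcal T_n}\left(\frac{\langle\mathbf Y,\mathbf t\rangle}{\hat\sigma}-q_{\mathbf t}\right)$$

is positive, the $q_{\mathbf t}$ being any numbers for which

$$\mathbb P_{0,1}(T_\alpha>0)=\alpha. \tag{7}$$

4.2. *Properties of the test.* With $b$ and $\zeta$ as in Section 1.1, the threshold (35) of BHL reads $v_{\mathbf t}(\mathbf f,\beta)=q_{\mathbf t}b+\sigma\zeta$.

THEOREM 1 (BHL, Theorem 1). *Under* (6) *and* (7),

$$\sup_{\sigma>0}\sup_{\mathbf f\in\mathcal C}\mathbb P_{\mathbf f,\sigma}(T_\alpha>0)=\mathbb P_{0,1}(T_\alpha>0)=\alpha.$$

*In addition, $\mathbb P_{\mathbf f,\sigma}(T_\alpha>0)\ge1-\beta$ whenever $\langle\mathbf f,\mathbf t\rangle\ge v_{\mathbf t}(\mathbf f,\beta)$ for some $\mathbf t\in\mathcal T_n$.*

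## 5. Proof of Theorem 1.

Each $q_{\mathbf t}$ is positive, for otherwise (7) would give $\alpha\ge\mathbb P(\langle\boldsymbol\varepsilon,\mathbf t\rangle>0)=1/2$. Up to a null set, the rejection region is therefore

$$A=\{\mathbf y:\ \|Q\mathbf y\|<M(\mathbf y)\},\qquad\text{where }M(\mathbf y)=\sqrt m\,\max_{\mathbf t\in\mathcal T_n}\frac{\langle\mathbf y,\mathbf t\rangle}{q_{\mathbf t}}.$$

*Level of the test.* Let $\mathbf f\in\mathcal C$ and $\mathbf g=\mathbf f/\sigma$. As $A$ is a cone, the test rejects when $\boldsymbol\varepsilon$ falls in $B=A-\mathbf g$. Consider the reflection

$$S\mathbf y=\mathbf y-2Q\mathbf y-Q\mathbf g.$$

It is an isometry, it leaves the component in $V_n$ unchanged, and it satisfies $QS\mathbf y=-Q(\mathbf y+\mathbf g)$ and $Q(S\mathbf y+\mathbf g)=-Q\mathbf y$.

If $\mathbf y\in B\setminus A$, then

$$\|Q(\mathbf y+\mathbf g)\|<M(\mathbf y+\mathbf g)\le M(\mathbf y)\le\|Q\mathbf y\|, \tag{8}$$

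the middle inequality coming from (6). Replacing $\mathbf y$ by $\mathbf z=S\mathbf y$ exchanges the two outer terms. It does not affect the inner ones, since $M$ depends only on the component in $V_n$. Thus (8) can be rewritten as

$$\|Q\mathbf z\|<M(\mathbf z+\mathbf g)\le M(\mathbf z)\le\|Q(\mathbf z+\mathbf g)\|,$$

which shows that $\mathbf z\in A\setminus B$. Also $\|Q\mathbf z\|<\|Q\mathbf y\|$, and so $\|\mathbf z\|<\|\mathbf y\|$.

Hence $S$ carries $B\setminus A$ into $A\setminus B$, preserving volume and increasing the Gaussian density. It follows that $\mathbb P(\boldsymbol\varepsilon\in B\setminus A)\le\mathbb P(\boldsymbol\varepsilon\in A\setminus B)$, that is, $\mathbb P(\boldsymbol\varepsilon\in B)\le\mathbb P(\boldsymbol\varepsilon\in A)=\alpha$. Equality holds for $\mathbf f=0$.

*Power of the test.* Suppose that $\langle\mathbf f,\mathbf t\rangle\ge q_{\mathbf t}b+\sigma\zeta$. The events $\{\langle\boldsymbol\varepsilon,\mathbf t\rangle>-\zeta\}$ and $\{\hat\sigma\le b\}$ each fail with probability $\beta/2$. When both occur,

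$$\langle\mathbf Y,\mathbf t\rangle>\langle\mathbf f,\mathbf t\rangle-\sigma\zeta\ge q_{\mathbf t}b\ge q_{\mathbf t}\hat\sigma,$$

and the test rejects. □

COMMENT. The comparison of $B$ with $A$ only requires the density of $\boldsymbol\varepsilon$ to be a nonincreasing function of the norm. All such laws give the same mass to the cone $A$. The size is therefore exactly $\alpha$, with the same $q_{\mathbf t}$, for all of them. An example is the spherical multivariate Student law, under which the numerators and $\hat\sigma$ are dependent.

## 6. Proofs of Propositions 1 and 2: the finite-sample assertions.

We apply Theorem 1 to $\mathcal C=\{(F(x_i))_i:F\in\mathcal K\}$ and to the disjoint union $\mathcal T_n$ of the $\mathcal T^\ell$, with $q_{\mathbf t}=q(\ell,u_\alpha)$ on $\mathcal T^\ell$. Conditions (6) and (7) have to be checked.

6.1. *Calibration.* Under $\mathbb P_{0,1}$, $T^\ell$ is a maximum of finitely many Student variables and has no atom. The event $\{T^\ell>q(\ell,u)\}$ thus has probability $u$, and it increases with $u$. The probability of the union over $\ell$ is consequently an $\ell_n$-Lipschitz function of $u$ lying between $u$ and $\ell_nu$. This gives (7), as well as $u_\alpha\ge\alpha/\ell_n$.

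6.2. *Local means.* Condition (6) is immediate for positivity and monotonicity. For convexity we argue as BHL do. Let $H$ be the affine function that agrees with the convex function $F$ at $\bar x_I$ and $\bar x_K$. Since $F\le H$ between these points, Jensen's inequality gives

$$\bar f_J\le H(\bar x_J)=\lambda F(\bar x_I)+(1-\lambda)F(\bar x_K)\le\lambda\bar f_I+(1-\lambda)\bar f_K.$$

This proves (4) for the three tests.

6.3. *Differential inequalities.* The following formula is proved in the Appendix.

LEMMA 1. *In the setting of Section 3, for each block $J$ there is a point $\xi\in\,]x_J^-,x_J^+[$ such that*

$$\langle\mathbf f,\mathbf t_J\rangle=-\Lambda(F)(\xi)\,\frac{\|\mathbf p_J\|^2}{r!\,\gamma_J}.$$

Condition (6), and with it (4), follows at once. Under either condition in (5) we have $-\Lambda(F)(\xi)\ge\theta_{\ell,J}$. This means that $\langle\mathbf f,\mathbf t_J\rangle\ge v_{\mathbf t_J}(\mathbf f,\beta)$, and Theorem 1 gives the power. □

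## 7. Proofs of Propositions 1 and 2: the separation rates.

As in BHL, we bound the thresholds and then exhibit a large contrast. For Proposition 1, put $r=0$ and $\Delta=\inf_{G\in\mathcal K}\|F-G\|_\infty$. For Proposition 2, put $\Delta=-\min F^{(r)}$. In all four cases $x_i=i/n$, $\ell_n=[n/(2(r+1))]$, $m\ge n/2$ and $F^{(r)}\in\mathcal H_s(L)$.

STEP 1. *For $n$ large and all $\mathbf t\in\mathcal T_n$, we have $v_{\mathbf t}(\mathbf f,\beta)\le C(\beta)\,\sigma\sqrt{\log n}$.*

PROOF. Let $q=5\sqrt{\log n}$, so that $q^2\le m$ for $n$ large. By the Gaussian tail bound, a Student variable with $m$ degrees of freedom exceeds $q$ with probability at most

$$\mathbb E\exp\left(-\frac{q^2\chi_m^2}{2m}\right)=\left(1+\frac{q^2}m\right)^{-m/2}\le e^{-q^2/4}\le n^{-6}.$$

As $|\mathcal T^\ell|\le n^3$, we get $\mathbb P_{0,1}(T^\ell>q)\le n^{-3}<\alpha/\ell_n\le u_\alpha$ for $n$ large. Hence $q_{\mathbf t}\le q$.

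By Taylor's formula, $F$ is within $L\ell_n^{-r-s}$ of a polynomial of degree at most $r$ at the design points of each $J_k$. This error is at most $\sigma$ for $n$ large. Then $\|Q\mathbf f\|^2\le n\sigma^2$ and $\mathbb E\hat\sigma^2=\sigma^2+\|Q\mathbf f\|^2/m\le3\sigma^2$. Markov's inequality yields $b\le\sigma\sqrt{6/\beta}$, and the bound on $q_{\mathbf t}b+\sigma\zeta$ follows. □

STEP 2. *Let $\ell\le\ell_n$, $h=4/\ell$ and $\eta=Lh^s$. If $\Delta\ge8\eta$, then some $\mathbf t\in\mathcal T^\ell$ satisfies*

$$\langle\mathbf f,\mathbf t\rangle\ge c_r\,\Delta\sqrt n\,\ell^{-r-1/2}, \tag{9}$$

*where $c_r>0$ depends only on $r$.*

PROOF. A half-open interval of length $a\ge1$ contains between $a/2$ and $2a$ integers. Taking $a=n/\ell_n$ and then $a=\ell_n/\ell$, we find that $n/(4\ell)\le|J|\le4n/\ell$ for $J\in\mathcal J^\ell$. For $x\in[0,1]$, let $J(x)\in\mathcal J^\ell$ be the block containing $\max(1,\lceil nx\rceil)$. It is nondecreasing in $x$, and all its design points are within $h$ of $x$.

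The contrasts of Section 2 satisfy $\|\mathbf w\|^2\le8\ell/n$. For these three tests it is thus enough to find a contrast whose value at $\mathbf f$ is at least $\Delta-4\eta$, a number which is itself at least $\Delta/2$.

*Positivity.* If $x$ minimizes $F$, then $F(x)=-\Delta$ and $-\bar f_{J(x)}\ge\Delta-\eta$.

*Monotonicity.* Comparing $F$ with the nondecreasing function $y\mapsto\max_{[0,y]}F$, we find $x<y$ such that $F(x)-F(y)\ge\Delta$. Then $\bar f_{J(x)}-\bar f_{J(y)}\ge\Delta-2\eta>0$, which also shows that $J(x)<J(y)$.

*Convexity.* The lower boundary of the convex hull of the graph of $F$ is the graph of a continuous convex function $G\le F$. Choose $y$ with $F(y)-G(y)\ge\Delta$. The point $(y,G(y))$ lies on a chord of the graph of $F$. In other words, there are points $x<y<z$ and an affine function $H$ such that $F-H$ vanishes at $x$ and $z$ and is at least $\Delta$ at $y$.

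Since $H(y)$ is a weighted average of $F(x)$ and $F(z)$, we have $Lh^s<\Delta\le L(z-x)^s$. Hence $z-x>h$ and $|H'|\le L(z-x)^{s-1}\le Lh^{s-1}$. Consequently, $F-H$ varies by at most $2\eta$ over a distance $h$. Its means over $J(x)$ and $J(z)$ are then at most $2\eta$, while its mean over $J(y)$ is at least $\Delta-2\eta>2\eta$. Therefore $J(x)<J(y)<J(z)$. The contrast of these three blocks vanishes on $H$, so its value at $\mathbf f$ is at least $\Delta-4\eta$.

*Derivative of order $r\ge1$.* Let $x$ minimize $F^{(r)}$ and let $J=J(x)$. Here $\gamma_J=\|\mathbf p_J\|$, and Lemma 1 gives $\langle\mathbf f,\mathbf t_J\rangle\ge(\Delta-\eta)\|\mathbf p_J\|/r!$.

Put $k=[|J|/(r+1)]\ge n/(8(r+1)\ell)$. The block $J$ contains $k$ disjoint arithmetic progressions with step $k$ and $r+1$ terms. Along each of them, the $r$th difference of a monic polynomial of degree $r$ equals $r!(k/n)^r$. The coefficients of this difference have absolute sum $2^r$, so each progression carries a coordinate of $\mathbf p_J$ of modulus at least $r!(k/(2n))^r$. Thus $\|\mathbf p_J\|/r!\ge\sqrt k\,(k/(2n))^r$, and (9) follows. □

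STEP 3. *If $\kappa$ and $n$ are large and $\Delta\ge\kappa\rho_{n,r}$, then the power is at least $1-\beta$.*

PROOF. Let $a=(L^2n/(\sigma^2\log n))^{1/(1+2r+2s)}$, so that $\rho_{n,r}=La^{-s}$, and take $\ell=\lceil a\rceil$. For $n$ large, $a\le\ell\le\min(2a,\ell_n)$. Then $\eta\le4\rho_{n,r}$, and Step 2 applies as soon as $\kappa\ge32$. It provides a vector $\mathbf t$ with

$$\langle\mathbf f,\mathbf t\rangle\ge c_r\kappa La^{-s}\sqrt n\,(2a)^{-r-1/2}=2^{-r-1/2}c_r\kappa\,\sigma\sqrt{\log n}.$$

If moreover $\kappa\ge2^{r+1/2}C(\beta)/c_r$, this is at least $v_{\mathbf t}(\mathbf f,\beta)$ by Step 1. Theorem 1 completes the proofs of both propositions. □

## APPENDIX

### A.1. Proof of Lemma 1.

Let $P$ be the least squares polynomial of degree at most $r$ for $RF$ on $\{x_i,\ i\in J\}$, and let $a$ be its coefficient of $x^r$. The residual $E=RF-P$ satisfies

$$\sum_{i\in J}E(x_i)W(x_i)=0\qquad\text{for every polynomial }W\text{ of degree at most }r. \tag{10}$$

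By (10) and the orthogonality of $\mathbf p_J$ to polynomials of lower degree,

$$-\gamma_J\langle\mathbf f,\mathbf t_J\rangle=\langle R\star\mathbf f,\mathbf p_J\rangle=\sum_{i\in J}P(x_i)(\mathbf p_J)_i=a\|\mathbf p_J\|^2.$$

Suppose that $E$ has at most $r$ zeros in $[x_J^-,x_J^+]$. Let $W(x)=\prod(x-z)$, the product running over the interior zeros $z$ at which $E$ changes sign. Then $EW$ keeps one sign on the interval and vanishes only where $E$ does. Since $|J|\ge r+1$, this contradicts (10).

Hence $E$ has at least $r+1$ zeros in that interval. Applying Rolle's theorem $r$ times, we obtain $\xi\in\,]x_J^-,x_J^+[$ with $E^{(r)}(\xi)=0$, that is, $a=\Lambda(F)(\xi)/r!$. □
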